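\documentclass[aps,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Res}{\mathop{\rm Res}}
\begin{document}

\title{Condensates from the Stokes constants of perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borel resummation determines the imaginary part of a nonperturbative term and leaves its real part free. Lee proposed to fix the real part by forbidding a branch cut at negative coupling. We show that this requirement fails for a single power correction, but gives exact results when imposed on the whole trans-series, where higher power corrections act back on lower ones. In the $O(N\geq4)$ sigma model and the principal chiral, Gross--Neveu and chiral Gross--Neveu models, at finite $N$, it determines from the perturbation series every nonperturbative term of the ground state energy at finite density. This includes the vacuum energy, the analogue of the gluon condensate. In the $O(3)$ model it gives the instanton terms missed by median resummation. In the nonintegrable $CP^{N-1}$ model at large $N$ it becomes a convergent sum rule whose only real solution is the true condensate. Its validity in QCD remains open.
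\end{abstract}

\maketitle

\section{Introduction}

A perturbation series with singularities on the positive Borel axis has an imaginary ambiguity, which must cancel against exponentially small terms. The cancellation says nothing about the real parts of their coefficients. Lee \cite{lee} argued that these can also be calculated, by demanding that the nonperturbative amplitude have no cut at negative coupling. He recovered in this way the leading logarithm of the first nonperturbative term in the double well and in the $O(N)$ model at order $1/N$. For a term proportional to $\alpha^{-\nu}e^{-b/\alpha}$, such as the gluon condensate, he conjectured that the ratio of the real to the imaginary part is $\cot\pi\nu$. Caprini and Fischer \cite{cf} objected that ultraviolet (UV) renormalons in the Wilson coefficients can produce a cut at negative coupling, and concluded that the real part remains free.

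In quantum mechanics the full nonperturbative series can now be built from perturbative data for many potentials \cite{qm}. Less is known in asymptotically free theories. The complete trans-series of the ground state energy of integrable models has been obtained from the Bethe ansatz \cite{mmr,bbv1,bbv2}. The imaginary parts of its parameters follow from perturbation theory, while the real parts are taken from the exact solution. In the $O(3)$ model entire instanton sectors are absent from the large order behavior \cite{bbhv,theta}. Calculations with the operator product expansion (OPE) likewise take the condensates from the exact large $N$ solution \cite{ope}.

In this paper we calculate these missing numbers from perturbation theory. The singularities pointed out in \cite{cf} have calculable strengths, and including them turns Lee's requirement into a nonlinear equation for the condensates. We prove, for the models treated below, that this equation has a unique solution and that the solution is exact. The one exception is an additive constant in the $O(3)$ energy, which stays free. We do not derive the requirement for a general field theory.

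Two earlier results contain special cases of our ingredients. Abbott {\it et al.} \cite{abbh} found numerically the leading singularities on both Borel axes in the $O(4)$ model. Nishimura {\it et al.} \cite{nfmns} found a cancellation among the ambiguities of three different power corrections in the large $N$ $O(N)$ model with an infrared (IR) cutoff. To our knowledge such relations have not been used to determine the condensates.

\section{\label{general}An equation for the nonperturbative parameters}

Consider an amplitude whose trans-series in the coupling $\alpha$ has free parameters $c$. Let $A_\pm(\alpha;c)$ be its Borel sums in the upper and lower half planes, with powers and logarithms of $\alpha$ on their principal branches. On each half of the real axis the two sums differ by a change of parameters, called a Stokes map:
\be
A_+(\alpha;c)=A_-(\alpha;S_0c)\quad(\alpha>0),\qquad
A_+(\alpha;c)=A_-(\alpha;S_\pi c)\quad(\alpha<0).
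\ee
Here $S_\pi$ includes the phases of the noninteger powers of $\alpha$. Such maps, and the monodromy obtained by composing them, are standard in resurgence \cite{as}. They depend only on the power series in the trans-series.

Let $c_\pm$ be the parameters of the true amplitude in the two half planes. The usual cancellation of ambiguities is $c_-=S_0c_+$. The condition we study is
\be
c_-=S_0\,c_+=S_\pi\,c_+ ,
\label{condition}
\ee
so that $c_+$ is a fixed point of the monodromy $S_0^{-1}S_\pi$. If the perturbation series itself has UV renormalons, the relation at $\alpha<0$ also contains insertions with $c$-independent coefficients, usually attributed to irrelevant operators in the action \cite{parisi}. As in \cite{lee}, we do not ask that these cancel. They occur in Sec.~\ref{finite}, where we display them. In Secs.~\ref{o3} and \ref{cpn} there are none, and Eq.~(\ref{condition}) is simply the absence of a cut.

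The following case will recur. A parameter $c$ multiplies a monomial $M\propto\alpha^{-\nu}e^{-b/\alpha}$, positive for $\alpha>0$, and the positive axis gives
\be
c_+-c_-=2\ii I .
\label{IR}
\ee
If the series multiplying $(cM)^2$ has a Borel singularity at $-b$, its discontinuity at $\alpha<0$ is of the same order as $cM$ and cannot be dropped. Suppose that the net effect of such singularities is to shift $1/(cM)$ by $2\ii U/|M|$. Since $M=|M|e^{\mp\ii\pi\nu}$ on the two sides of the negative axis, the second condition is
\be
\frac{e^{\ii\pi\nu}}{c_+}-\frac{e^{-\ii\pi\nu}}{c_-}=2\ii U .
\label{UV}
\ee
Writing $c_\pm=X\pm\ii I$, we find
\be
X\sin\pi\nu-I\cos\pi\nu=U\,(X^2+I^2).
\label{quadratic}
\ee
Lee's formula $X=I\cot\pi\nu$ is the special case $U=0$.

\section{\label{finite}The integrable models at finite $N$}

The ground state of an integrable model at finite density is described by the Bethe ansatz equation
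\be
\chi(\theta)-\int_{-B}^{B}K(\theta-\theta')\chi(\theta')\,d\theta'=\cosh\theta,\qquad
E=\frac{m^2}{2\pi}\int_{-B}^{B}\chi(\theta)\cosh\theta\,d\theta ,
\label{bethe}
\ee
which we take as the definition of the exact answer. Here $m$ is the particle mass, $B$ the Fermi rapidity, and $E$ the energy density measured from the vacuum. The Fourier transforms of the kernels \cite{mmr,bbv2} factorize as $1-\tilde K(k)=1/[g(\ii k)g(-\ii k)]$, with
\be
g(\kappa)=g_0\,e^{b_0\kappa}\,\kappa^{(a\kappa-s)/2}\,h(\kappa).
\ee
The data are in Table~\ref{models}, and the real constants $g_0,b_0$ are fixed by $g(+\infty)=1$.

\begin{table}
\caption{\label{models}The models and their Wiener--Hopf factors.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $\Delta$ & $s$ & $a$ & $h(\kappa)$\\ \hline
$O(N)$ sigma, $N\ge3$ & $\frac1{N-2}$ & 1 & $1-2\Delta$ &
$\Gamma(1+\Delta\kappa)/\Gamma(\frac12+\frac\kappa2)$\\
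Principal chiral, $N\ge2$ & $\frac1N$ & 1 & 0 &
$\Gamma(1+\Delta\kappa)\Gamma(1+\kappa-\Delta\kappa)/\Gamma(1+\kappa)$\\
Gross--Neveu, $N\ge5$ & $\frac1{N-2}$ & 0 & $2\Delta$ &
$\Gamma(\frac12+\frac\kappa2-\Delta\kappa)/\Gamma(\frac12+\frac\kappa2)$\\
Chiral Gross--Neveu, $N\ge2$ & $\frac1N$ & 0 & $2\Delta$ &
$\Gamma(1+\kappa-\Delta\kappa)/\Gamma(1+\kappa)$
\end{tabular}
\end{ruledtabular}
\end{table}

We use the running coupling $v$ defined by $2B=1/v-a\ln v$, and take $|v|$ small throughout. Set
\begin{gather}
r(\kappa)=e^{-2b_0\kappa}\frac{h(-\kappa)}{h(\kappa)},\qquad
\delta(\kappa)=\frac\pi2(s+a\kappa),\nonumber\\
z(\kappa)=e^{-\kappa/v}(\kappa/v)^{-a\kappa},\qquad
\omega(\kappa)=\frac1\pi\sin\delta(\kappa)\,r(\kappa)\,z(\kappa).
\end{gather}
The function $r$ is meromorphic, with $r(0)=1$ and
\be
r(\kappa)\,r(-\kappa)=1.
\label{reflection}
\ee
Its zeros and poles are simple and lie on a real lattice. At none of them does $\sin\delta$ vanish. Indeed, $\sin\delta=1$ in the principal chiral model. In the other models $\delta/\pi$ is the difference of the arguments of the two gamma functions in $h(-\kappa)$, whose poles cancel when this difference is an integer. The Stirling and reflection formulas give
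\be
r(\kappa)\,\kappa^{-a\kappa}=O(e^{C|\kappa|})
\label{growth}
\ee
for bounded $\arg\kappa$, at a fixed distance from the poles. Except in the $O(3)$ model, $r(1)=0$, and all poles other than $-1$ have modulus greater than one.

The trans-series is built from the functions introduced in \cite{bbv1},
\be
W(p,p')=\frac1{p+p'}+\sum_{n\ge1}(-\eta)^n\int
\frac{\omega(\kappa_1)d\kappa_1\cdots\omega(\kappa_n)d\kappa_n}
{(p+\kappa_1)(\kappa_1+\kappa_2)\cdots(\kappa_n+p')},
\label{chain}
\ee
continued from small $\eta$ to $\eta=1$. The indices $p,p'$ run over the poles of $r$. The integrals are along a nonreal ray with $|\arg(\kappa/v)|<\pi/2$, and we write $W_\pm$ for a ray in the upper or lower half plane. Adding point masses $w_p$ to the measure $\omega\,d\kappa$ replaces the matrix $W$ by $W_w=W(1+wW)^{-1}$, with $w$ diagonal. The trans-series with free parameters is
\be
E=\frac{m^2g(1)^2}{4\pi}\,(y-c_1),\qquad y=-e^{2B}\,W_w(-1,-1),
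\label{trans}
\ee
where $w_p=c_pM_p$ at the positive poles and $w_p=0$ at the negative ones. The monomials are
\be
M_b=z(b)\propto v^{-\nu_b}e^{-b/v},\qquad \nu_b=-ab ,\qquad M_1=e^{-2B}.
\ee
Perturbation theory is the case in which all $c_b$ vanish. The term with $c_1$ subtracts the vacuum energy ${\cal E}=m^2g(1)^2c_1/4\pi$. Like the gluon condensate, ${\cal E}$ is proportional to the expectation value of the trace anomaly. As the dimensionless amplitude of Sec.~\ref{general} we take
\be
A=\partial_B\ln\frac{E}{\sqrt{\partial_BE}},
\label{amplitude}
\ee
whose perturbative part is an ordinary power series in $v$.

Our main result is the following. {\it In every model of Table~\ref{models} other than $O(3)$, Eq.~(\ref{condition}) has exactly one solution for the parameters $c_b$, where $b$ is $1$ or a positive pole of $r$. It is
\be
c_{b,\pm}=\frac{\sin\pi\nu_b}{2U_b}\pm\ii I_b ,
\label{main}
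\ee
and the Stokes constants $I_b,U_b$ are determined by the perturbation series of $E$. With these parameters the Borel sum of (\ref{trans}) equals the exact energy (\ref{bethe}) for all sufficiently large $B$.}

We prove this by identifying $W_\pm$ with Borel sums, calculating the two Stokes maps, solving Eq.~(\ref{condition}), and comparing with the exact solution.

\subsection{Borel sums}

Put $\kappa=vx$ and $x=e^{\ii\phi}t$, with $t>0$ and $|\phi|<\pi/2$, and let $\Omega=\pi\omega$. The operator ${\sf C}$ with kernel $1/[\pi(t+t')]$ on $L^2(0,\infty)$ obeys $0\le{\sf C}\le1$ by Hilbert's inequality. Equation (\ref{chain}) reads
\be
W(p,p')=\frac1{p+p'}-\frac{\eta ve^{\ii\phi}}{\pi}\int_0^\infty\frac{dt}{p+vx}\,
\Omega\,(1+\eta\,{\sf C}\,\Omega)^{-1}\frac1{p'+vx}.
\label{resolvent}
\ee
At $v=0$ we have $\Omega=se^{-x}$, and the inverse exists for $0\le\eta\le1$. For $\phi=0$ this follows from $e^{-t/2}{\sf C}e^{-t/2}\ge0$. For other $\phi$ the operator differs from that at $\phi=0$ by a Hilbert--Schmidt operator, so it has index zero. It is injective because $\|{\sf C}e^{-x}u\|<\|u\|$ for $u\ne0$.

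Now let $v$ lie in a closed sector in which the ray $vx$ is not real. On a disk about $v$ of radius $\rho/(1+t)$, with $\rho$ small, $vx$ stays away from the poles of $r$ and from $-p,-p'$. Since $|v\ln v|$ is small there, Eq.~(\ref{growth}) gives $|e^x\Omega|\le C|e^{x/4}|$ on the disk. Cauchy's estimate then gives
\be
|\partial_v^n(e^{x/2}\Omega)|\le C^{n+1}n!\,(1+t)^n|e^{-x/4}|\le C'^{\,n+1}(n!)^2 .
\ee
The same bound holds for $e^{-x/4}/(p+vx)$ in $L^2$, uniformly in $p$.

Write $\Omega=e^{-x/4}(e^{x/2}\Omega)e^{-x/4}$ in Eq.~(\ref{resolvent}), and absorb the outer factors into ${\sf C}$ and the two end factors. The inverse then exists for small $v$ by continuity. Bounds of the form $C^{n+1}(n!)^2$ on derivatives are preserved by products and inversion, so they hold for $W$.

The result does not depend on $\phi$ as long as the ray stays in one half plane. This is Cauchy's theorem for small $\eta$, and extends to $\eta=1$ by analyticity. Thus $W_+$ is analytic for $-\pi/2<\arg v<3\pi/2$, with $n$th remainder bounded by $C^{n+1}n!\,|v|^n$ on closed subsectors. By Watson's theorem \cite{balser} it is the Borel sum of its expansion in every direction of the upper half plane. Similarly, $W_-$ is the Borel sum of the same series in the lower half plane.

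The entries of $W$ are uniformly bounded. Hence the expansion of $W_w$ in $w$ converges whenever $\sum_p|w_p|$ is small.

\subsection{The Stokes maps}

Let $H$ be either half of the real axis and take $v\in H$. Denote by $<$ and $>$ the rays just clockwise and just counterclockwise of $H$. The upper ray is $>$ on the positive axis and $<$ on the negative axis.

In each term of (\ref{chain}), move the variables one at a time from the ray $<$ to the ray $>$. The denominators $\kappa_j+\kappa_{j+1}$ do not vanish in the wedge, and the integrals converge absolutely by Hilbert's inequality. Large arcs passing between the poles do not contribute, by (\ref{growth}). Each pole $p\in H$ therefore adds to the measure a point mass
\be
\tau_p=2\pi\ii\Res_{\kappa=p}\omega(\kappa),
\ee
and $\sum|\tau_p|$ is exponentially small.

An end factor $1/(p+\kappa)$ has a pole in the wedge if $-p\in H$, but $\omega(-p)=0$ by Eq.~(\ref{reflection}). This pole survives only in the term $n=1$ with $p=p'$, where the factor is squared. We obtain
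\be
W^<=W^>_\tau-D,\qquad
D_p=\begin{cases}2\pi\ii\,\omega'(-p),&-p\in H,\\0,&\text{otherwise},\end{cases}
\label{stokes}
\ee
with $D$ diagonal. The identity is first derived at small $\eta$, with $\tau$ and $D$ multiplied by $\eta$, and then continued to $\eta=1$.

Now include the weights $w$. Point masses add, and
\be
W_w(-1,-1)=W(-1,-1)-\sum_{p,p'}W(-1,p)\,\big[(w^{-1}+W)^{-1}\big]_{pp'}\,W(p',-1),
\ee
where the sum and the inverse are restricted to the support of $w$. For $p\ne-1$ the effect of (\ref{stokes}) is thus absorbed by
\be
w_p^>=w_p^<+\tau_p\quad(p\in H),\qquad
\frac1{w_p^>}=\frac1{w_p^<}-D_p\quad(p\notin H).
\label{weights}
\ee
The pole at $-1$ acts on $F=-W_w(-1,-1)=yM_1$ itself:
\be
F^>=F^<-D_{-1}\quad(v>0),\qquad \frac1{F^>}=\frac1{F^<}+\tau_{-1}\quad(v<0).
\label{Fmap}
\ee

For $v<0$ the $M_p$ are large. There we keep an arbitrary finite set of the $c_p$, and these formulas are identities between rational functions of them. Each weight transforms separately, so the choice of the set is immaterial. The masses $\tau_p$ generated at $p<-1$ do not depend on $c$. They are the UV renormalons of the perturbation series set aside in Sec.~\ref{general}.

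Both maps in (\ref{Fmap}) are M\"obius transformations of $y$ with constant coefficients.\footnote{The second shifts the inverse of the energy density, as a $T\bar T$ deformation does \cite{ttbar}.} When one such transformation is applied to both $y$ and $c_1$, the ratio $(y-c_1)/\sqrt{\partial_By}$ changes by a constant factor, and $A$ is unchanged. The Stokes maps of $c_1$ are therefore those of $y$.

\subsection{The fixed point}

Let $R_p=\Res_p r$ for a positive pole, and $R_1=-r'(1)$. Equation (\ref{reflection}) gives
\be
r'(-p)=-1/R_p,\qquad \Res_{\kappa=-1}r=1/R_1 .
\ee
Also $\sin\delta(-b)=-(-1)^s\sin\delta(b)$, and $z(-b)=1/|M_b|$ for $v<0$. Inserting these in (\ref{weights}) and (\ref{Fmap}), we find that Eq.~(\ref{condition}) for each $c_b$ is precisely the pair (\ref{IR}), (\ref{UV}), with
\be
I_b=R_b\sin\delta,\qquad U_b=\frac{(-1)^s\sin\delta}{R_b},\qquad \pi\nu_b=\pi s-2\delta,
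\label{constants}
\ee
where $\delta=\delta(b)$. In particular $U_b$ never vanishes. Equation (\ref{quadratic}) becomes
\be
\frac{\sin\delta}{R_b}\,(X+R_b\cos\delta)^2=0 .
\ee
The root is double, so the solution is unique:
\be
c_{b,\pm}=-R_b\,e^{\mp\ii\delta(b)} .
\label{solution}
\ee
This is Eq.~(\ref{main}).

We have used the kernel to evaluate $I_b$ and $U_b$, but they are properties of the perturbation series. For the vacuum energy, Eq.~(\ref{stokes}) gives them directly in terms of its Borel sum:
\be
I_1=-\lim_{v\to0^+}\frac{{\rm Im}\,W_+(-1,-1)}{M_1},\qquad
U_1=-\lim_{v\to0^-}|M_1|\,{\rm Im}\,\frac1{W_+(-1,-1)} .
\ee
For the other parameters we use Eqs.~(5.1) and (5.2) of \cite{bbv1}, where $A_{n,m}=-W(-n,-m)$. They state that, as power series,
\be
(p+p'-\partial_B)\,W(p,p')=\psi_p\psi_{p'},\qquad
(\partial_B^2-2p\,\partial_B)\,\psi_p=V\psi_p ,
\label{ode}
\ee
with $\psi_p=1+O(v)$ and $V$ independent of $p$. The series $W(-1,-1)$ thus fixes $\psi_{-1}$ and $V$, and then every $\psi_p$ and $W(p,p')$ recursively. Since $W(-1,p)=1/(p-1)+O(v)$ is nonzero, the positive poles and their $\tau_p$ can be read off in increasing order from the discontinuity of $W(-1,-1)$. The negative poles are found in the same way, and $D_p$ then follows from the discontinuity of $W(p,p)$.

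\subsection{Comparison with the exact solution}

The exact parameters were obtained in \cite{mmr,bbv1,bbv2}. We repeat their Wiener--Hopf argument to check the phases against the Borel sums defined above. Let $\hat\chi(\kappa)=\int_{-B}^B\chi(\theta)e^{\kappa(\theta-B)}d\theta$ and
\be
Z(\kappa)=\frac{e^B}{2(1-\kappa)}-\frac{e^{-B}}{2(1+\kappa)}
-\int_0^\infty dt\,e^{-\kappa t}\int_{-B}^BK(B+t-\theta)\chi(\theta)\,d\theta .
\ee
Since $\chi$ is even, the Fourier transform of (\ref{bethe}) gives, for imaginary $\kappa$,
\be
\frac{\hat\chi(\kappa)}{g(\kappa)g(-\kappa)}=Z(-\kappa)+e^{-2B\kappa}Z(\kappa).
\label{fourier}
\ee
In the right half plane $q=2e^{-B}gZ/g(1)$ has only the pole $1/(1-\kappa)$, and both $q$ and $\hat\chi/g$ are $O(1/\kappa)$ at infinity. Moreover $q$ is bounded at the origin. For $s=1$ this holds because (\ref{fourier}) forces $Z(0)=0$, and $K=O(\theta^{-2})$ then gives $Z=O(\kappa\ln\kappa)$.

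Multiply (\ref{fourier}) by $g(-\kappa)$ and integrate along the imaginary axis, first against $1/(\kappa+\beta)$ with ${\rm Re}\,\beta>0$, and then against $1/(1-\kappa)$. With $\Sigma=e^{-2B\kappa}g(-\kappa)/g(\kappa)$, closing the contours gives
\be
q(\beta)+\int\frac{d\kappa}{2\pi\ii}\frac{\Sigma\,q}{\kappa+\beta}=\frac1{1-\beta},\qquad
\frac{4\pi Ee^{-2B}}{m^2g(1)^2}=\frac12+\int\frac{d\kappa}{2\pi\ii}\frac{\Sigma\,q}{1-\kappa}.
\label{wh}
\ee

In the upper and lower quadrants $\Sigma$ equals $\Sigma_\pm=e^{\pm\ii\delta}rz$, and $g(-\kappa)/g(\kappa)\to1$ in nonreal directions. We may therefore rotate both halves of the contour onto one ray in the upper quadrant. They combine into $\omega\,d\kappa$. The lower half crosses the positive poles of $r$ and leaves the masses
\be
w_p=-\Res_{\kappa=p}\Sigma_-=-R_p\,e^{-\ii\delta(p)}M_p ,
\label{exactw}
\ee
for which $\sum|w_p|$ is exponentially small. It also crosses the pole of $q$, which adds $-\Sigma_-(1)/(1+\beta)$ to the right side of the first equation. By the invertibility shown above, the solution is
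\be
q(\beta)=-W_w(-1,\beta)-\Sigma_-(1)\,W_w(1,\beta).
\ee
In the second equation of (\ref{wh}) the pole at $\kappa=1$ contributes $-\Sigma_-'(1)+\Sigma_-(1)q_{\rm reg}(1)$, where $q_{\rm reg}=q-1/(1-\kappa)$. Collecting terms,
\be
\frac{4\pi E}{m^2g(1)^2}=-e^{2B}\Big[W_w(-1,-1)+2\Sigma_-(1)W_w(1,-1)
+\Sigma_-(1)^2W_w(1,1)+\Sigma_-'(1)\Big].
\label{exact}
\ee
All sums here are upper sums, and $W(1,-1)$ is defined without the first term of (\ref{chain}).

If $r(1)=0$, then $\Sigma_-(1)=0$ and $e^{2B}\Sigma_-'(1)=-R_1e^{-\ii\delta(1)}$. Equations (\ref{exactw}) and (\ref{exact}) then coincide with (\ref{trans}) at the parameters (\ref{solution}). The statement for the lower sum follows by complex conjugation. This completes the proof.

Equation (\ref{solution}) shows that in these models Lee's cotangent is replaced by that of a half angle,
\be
{\rm Re}\,c_b=I_b\,\cot\frac{\pi(\nu_b-s)}2 .
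\label{half}
\ee
In the $O(N)$ sigma model $\nu_1=2\Delta-1$ and $g(1)^2R_1=\pi/(2\sin\pi\Delta)$, so that
\be
{\cal E}_\pm=\frac{m^2}8\,(\cot\pi\Delta\pm\ii).
\label{vacuum}
\ee
This is the known vacuum energy \cite{mmr}, obtained here from two Stokes constants. Lee's formula would give $\cot2\pi\Delta$. That is too small by a factor of two at large $N$, vanishes at $N=6$, has the wrong sign at $N=5$, and diverges at $N=4$. The higher parameters can have real parts too. For example, the first pole in the $N=7$ Gross--Neveu model is at $p=5/3$, where $\delta=\pi/3$.

The $O(4)$ model provides an independent check. From high orders of perturbation theory, Ref.~\cite{abbh} inferred the alien derivatives $\Delta_1\hat\epsilon=-4\ii$ and $\Delta_{-1}\hat\epsilon=\ii\hat\epsilon^2$ of the series $\hat\epsilon=-2W(-1,-1)$. In our conventions they say $I_1=1$ and $U_1=-1$, in agreement with (\ref{constants}). With $\nu_1=0$, Eq.~(\ref{quadratic}) reduces to $X^2=0$.

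\section{\label{o3}The instantons of the $O(3)$ model}

For $N=3$ we have $a=-1$, $\sin\delta=\cos(\pi\kappa/2)$ and $r(1)=1/e$. The poles of $r$ are $2,4,6,\dots$, with none on the negative axis. The exact energy contains real terms of relative order $e^{-2B}$, attributed to instantons, which median resummation does not produce \cite{bbhv,theta}.

The form of such terms can be inferred from perturbation theory. By (\ref{ode}), the perturbative part of $\partial_By$ is the square of $e^B\psi_{-1}$, which solves $\Psi''=(1+V)\Psi$. The general solution with the same leading behavior is $e^B\psi_{-1}+d\,e^{-B}\psi_1$. Integrating its square, and restoring the weights, replaces $y-c_1$ in (\ref{trans}) by
\be
Y=y+2d\,\big[B-W_w(1,-1)\big]-d^2M_1W_w(1,1)-c_1 .
\label{o3trans}
\ee
Here $M_1=e^{-1/v}/v$ is single valued, and we can take $Y$ itself as the amplitude. {\it Equation (\ref{condition}) fixes $d$, all the $c_p$ and $c_{1,+}-c_{1,-}$ uniquely, at their exact values.}

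To see this, note that $\omega(\pm1)=0$, now because of the cosine. The derivation of (\ref{stokes}) therefore holds with $\pm1$ added to the indices, and
\be
D_{-1}=-\ii\pi\,r(1)M_1\quad(v>0),\qquad
D_1=\frac{\ii\pi}{r(1)\,|M_1|}\quad(v<0).
\ee
These are Stokes constants of series determined by (\ref{ode}). The $c_p$ transform as before and are given by (\ref{solution}). On the positive axis the remaining conditions are $d_+=d_-=d$ and $c_{1,+}-c_{1,-}=\ii\pi r(1)$. They leave $d$ free, which is why the usual cancellation of ambiguities cannot find the instantons.

On the negative axis $c_1$, $W_w(1,1)$ and $2B=1/v+\ln v$ are all discontinuous. Using $M_1=-|M_1|$ we get
\be
Y_+-Y_-=-\ii\pi r(1)+2\pi\ii\,d-\frac{\ii\pi d^2}{r(1)}
=-\frac{\ii\pi}{r(1)}\,\big[d-r(1)\big]^2 .
\ee
Without instantons the amplitude has a cut, and the cut disappears only for
\be
d=r(1)=1/e .
\ee
Lee's rule omits the $d^2$ term and gives half of this.

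The exact result (\ref{exact}) holds for $N=3$ as well. There $\Sigma_-(1)=r(1)M_1$, and $\Sigma_-'(1)/\Sigma_-(1)$ is $-2B+\ii\pi/2$ plus a real constant. It is therefore (\ref{o3trans}) with the parameters just found, which proves the statement. Perturbation theory determines $E(B)$ to all orders in $e^{-2B}$, up to a real additive constant.

This example also shows a limit of the method. The theory with topological angle $\vartheta=\pi$ has the same perturbation series and the opposite sign of the one-instanton term \cite{theta}. No rule based on perturbation theory can give both. Equation (\ref{condition}) selects $\vartheta=0$.

\section{\label{cpn}The $CP^{N-1}$ model}

We next test Eq.~(\ref{condition}) without integrability, in the $1/N$ expansion of the $CP^{N-1}$ model \cite{cpn}. Let $f$ be the coupling at the scale $\mu$, and $\Lambda^2=\mu^2e^{-1/f}$. Write the condensate of the Lagrange multiplier field as $\varepsilon\Lambda^2$. The gap equation gives $\varepsilon=1$, but we treat $\varepsilon$ as an unknown real number. Define
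\be
\Phi_\lambda=\ell+2\ln\frac{1+\xi}2-\frac\lambda\xi,\qquad
\xi=\sqrt{1+4\varepsilon e^{-\ell}},\qquad \ell=\ln\frac{Q^2}{\Lambda^2}.
\ee
At $\varepsilon=1$ the inverse propagators of the multiplier and of the gauge field are proportional to $\Phi_0/(Q^2\xi)$ and $\xi\Phi_2$. Their expansion in $\Lambda^2/Q^2$ is the OPE. Condensates factorize at leading order, so those of dimension $2n$ carry the factor $\varepsilon^n$, and their coefficients are perturbative \cite{david,ope}.

Our amplitude is the vacuum energy to next-to-leading order, with the cutoff $Q<\mu$ on the auxiliary fields:
\be
\frac{8\pi{\cal E}}{\mu^2}=2N\varepsilon\,e^{-1/f}+J_0+J_2,\qquad
J_\lambda=\frac1{\mu^2}\int_0^{\mu^2}dQ^2\,\ln(f\,\Phi_\lambda).
\ee
For the $O(N)$ model one replaces $2N$ by $N$ and omits $J_2$. The additional integral of $-\ln\xi$ in that case has a single valued expansion and plays no role. {\it In both models the discontinuity at $f<0$ is a power series in $\varepsilon$ that converges for $-1\le\varepsilon\le1$ and vanishes only at the true value $\varepsilon=1$.}

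To derive this, expand
\be
\ln\Phi_\lambda=\ln(\ell-\lambda)+\sum_{n\ge1}\varepsilon^ne^{-n\ell}\gamma_n(\ell).
\ee
Each $\gamma_n$ is a polynomial in $1/(\ell-\lambda)$ without constant term, so it is the Laplace transform of an entire function $\tilde\gamma_n(b)$. Put
\be
k_0=e^\lambda,\qquad
k_n=-\tilde\gamma_n(1-n)=-\Res_{\ell=\lambda}\,e^{(1-n)\ell}\gamma_n(\ell).
\ee
Integrating term by term at large $Q$ gives the trans-series
\begin{align}
J_\lambda={}&\ln(1-\lambda f)+\int db\,\frac{e^{-b/f}e^{\lambda b}}{b-1}
+e^{-1/f}\left[c+\varepsilon k_1\ln\frac f{1-\lambda f}\right]\nonumber\\
&+\sum_{n\ge2}\varepsilon^ne^{-n/f}\int db\,\frac{e^{-b/f}\,\tilde\gamma_n(b)}{1-n-b}.
\end{align}
The region of small $Q$ affects only the constant $c$.

The perturbative term has its only pole at $b=1$, and the positive axis requires $c_+-c_-=2\pi\ii k_0$. The $n$th coefficient, for $n\ge2$, has its pole at $b=1-n$. Every power correction therefore contributes at the same order on the negative axis:
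\be
J_{\lambda,+}-J_{\lambda,-}=2\pi\ii\,e^{-1/f}P_\lambda(\varepsilon),\qquad
P_\lambda(\varepsilon)=\sum_{n\ge0}k_n\varepsilon^n .
\ee
Equation (\ref{condition}) is $P_0=0$ for $O(N)$ and $P_0+P_2=0$ for $CP^{N-1}$.

The series can be summed. For small $\varepsilon$, $\Phi_\lambda$ has one zero $\ell_*$ near $\lambda$, and an integration by parts gives
\be
e^{\ell_*}=\oint\frac{d\ell}{2\pi\ii}\,e^\ell\,\partial_\ell\ln\Phi_\lambda=P_\lambda(\varepsilon).
\ee
Thus $\Lambda^2P_\lambda$ is the position of the Landau pole in the presence of the condensates, and our condition moves it to $Q^2=0$.\footnote{For the older idea of relating power corrections to the removal of the Landau pole, see \cite{grunberg}.} In terms of $u=(\xi-1)/(\xi+1)$, the equation $\Phi_\lambda=0$ becomes
\be
\varepsilon=u\,\exp\left(\lambda\frac{1-u}{1+u}\right),\qquad
P_\lambda=(1-u)^2\exp\left(\lambda\frac{1-u}{1+u}\right).
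\label{param}
\ee
In particular $P_0=(1-\varepsilon)^2$, which settles the $O(N)$ case. Its three terms at $\varepsilon=1$ reproduce the pattern of cancellation found in \cite{nfmns}.

For $\lambda=2$ we use ${\rm Re}[(1-u)/(1+u)]>0$ in the unit disk. By Rouch\'e's theorem, for each $|\varepsilon|<1$ the first equation in (\ref{param}) has exactly one root with $|u|<1$. This root is an analytic and injective function of $\varepsilon$. Hence $P_2/\varepsilon=u+1/u-2$ is univalent in the punctured disk, and the area theorem gives $\sum n|k_n|^2<\infty$. By Fej\'er's theorem \cite{fejer}, a power series with this property converges at every point of the unit circle where it has a finite radial limit.

For real $u\in(-1,1)$, $d\varepsilon/du$ has the sign of $(1+u)^2-4u>0$, and $\varepsilon$ increases from $-\infty$ to $1$. The radial limits at $\varepsilon=\pm1$ therefore exist, with $P_2>0$ for $-1\le\varepsilon<1$ and $P_2(1)=0$. This proves the statement. Near $\varepsilon=1$ one has $P_2\simeq[12(1-\varepsilon)]^{2/3}$, so the series diverges for $|\varepsilon|>1$ and there is no other real solution.

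Explicitly, the sum rule for the $CP^{N-1}$ model is
\be
(1+e^2)-8\,\varepsilon+(1-3e^{-2})\,\varepsilon^2+\cdots=0 .
\ee
Lee's rule keeps the first two terms. It gives $\varepsilon=(1+e^2)/8\approx1.05$ here, but $\varepsilon=1/2$ in the $O(N)$ model.

The last number may seem to conflict with the successful test on the $O(N)$ two-point function $\Gamma$ in \cite{lee}. There the perturbative part is $1+N^{-1}\ln f+\cdots$ and the nonperturbative part is $e^{-1/f}[1-N^{-1}\ln(-f)+\cdots]$. The nonperturbative part of $\ln\Gamma$ then contains $\ln(-f)+\ln f$, which violates the rule by the same factor of two. That agreement depended on the anomalous dimension of the field.

\section{The gluon condensate}

The argument for the relation ${\rm Re}\,c=\cot(\pi\nu)\,{\rm Im}\,c_+$ in QCD uses only the renormalization group and the absence of a cut in a single power correction. It applies equally to the models of Sec.~\ref{finite}, where Eq.~(\ref{vacuum}) contradicts it. The accompanying prediction that the renormalon disappears at integer $\nu$ also fails. In the principal chiral model $\nu_1=0$ and $I_1\ne0$, which Eq.~(\ref{quadratic}) allows because $U_1\neq0$. Nor is the half angle formula (\ref{half}) universal. At large $N$ it would give twice Lee's value, $(1+e^2)/4$, in the $CP^{N-1}$ model.

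What the examples share is Eq.~(\ref{condition}). If it holds in QCD, the left side of (\ref{quadratic}) for the gluon condensate equals a sum over condensates of dimension six and higher, weighted by Stokes constants of their coefficients on the negative axis. This is a conjecture. We have not calculated those constants, and the two large $N$ examples show that their effect can be anywhere from a few percent to a factor of two.

\section{Summary}

We have imposed Lee's requirement on the whole trans-series, as the condition that its parameters be fixed by the monodromy around zero coupling. In four families of asymptotically free integrable models at finite $N$, this gives for each parameter a quadratic equation with a double root, and the root is the exact value. The perturbation series thus determines the vacuum energy and all other nonperturbative terms of the ground state energy. The same condition gives the instanton terms of the $O(3)$ model at $\vartheta=0$, and the leading large $N$ condensate of the $CP^{N-1}$ model. A general derivation of the condition, and its status in four dimensions, remain open.

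\end{document}
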